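\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\tr}{tr}

\title[Smooth stationary densities are exceptional]{Smooth stationary densities are exceptional for finitely supported random matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourgain, and Benoist and Quint, constructed finitely supported random walks on semisimple groups whose Furstenberg measures have $C^k$ densities, for any finite $k$. We study the case $k=\infty$. On every finite Zariski dense support containing an element with an eigenvalue off the unit circle, the Furstenberg measure is nowhere smooth for all weights outside a pluripolar set. The measure of the set of weights giving a $C^k$ density is locally exponentially small in $k$.
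\end{abstract}

\maketitle

\section{Introduction}

Products of random matrices are commonly studied through their action on projective spaces and flag varieties. Let $G$ be the group of real points of a connected semisimple algebraic group, e.g., $G=\SL_N(\R)$, and let $X=G/Q$, where $Q\ne G$ is a parabolic subgroup. Let $S=\{g_1,\dots,g_m\}\subset G$ be {\bf Zariski dense}, by which we mean that it generates a Zariski dense semigroup. For every vector of weights in the open simplex
$$
\Delta=\Big\{p\in\R^m:\ p_i>0,\ \sum_i p_i=1\Big\},
$$
there is a unique probability measure $\nu_p$ on $X$ such that
\begin{equation}\label{stationary}
\nu_p=\sum_{i=1}^m p_i\,(g_i)_*\nu_p .
\end{equation}
It is called the {\bf Furstenberg measure}. Its support $\Lambda$ does not depend on $p$. We say that $\nu_p$ \emph{is $C^k$ on} an open set $O\subset X$ if its restriction to $O$ has a $C^k$ density with respect to a Riemannian volume.

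\medskip
Kaimanovich and Le Prince \cite{KL} constructed many singular Furstenberg measures, and conjectured that finiteness of $S$ forces singularity. Counterexamples in $\SL_2(\R)$ were found by B\'ar\'any, Pollicott and Simon \cite{BPS} and by Bourgain \cite{Bo}. For later results on absolute continuity see \cite{BIS,Ki,Bary}, and for the singularity problem on discrete groups see \cite{KT}. In fact, every finite degree of smoothness occurs.

\begin{theorem}[\cite{Bo} for $\SL_2(\R)$, \cite{BQ2} in general]\label{known}
For every integer $k\ge1$ there are a finite Zariski dense set $S\subset G$ and $p\in\Delta$ such that $\nu_p$ is $C^k$ on $X$.
\end{theorem}

The random walk in this theorem changes with $k$. This leaves open whether a single finitely supported walk can have a $C^\infty$ density. The difficulty in ruling this out is cancellation. Entropy and dimension estimates rest on the positivity of the terms in \eqref{stationary}, and they say nothing about the derivatives of a bounded density. Once the equation is differentiated, its terms have no sign.

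In this paper we show that the answer is negative for all weights outside a very small set, under a mild condition on $S$. We do not prove that this exceptional set is empty, so the question for an arbitrary prescribed walk remains open.

We regard $\Delta$ as an open subset of $\R^{m-1}\subset\C^{m-1}$. A subset of $\C^n$ is {\bf pluripolar} if it is locally contained in the set where a plurisubharmonic function $u\not\equiv-\infty$ equals $-\infty$. Pluripolar subsets of $\R^n$ have zero $n$-dimensional Lebesgue measure. For $n=1$ they have zero logarithmic capacity, and hence Hausdorff dimension zero. We start with an alternative which holds for all supports.

\begin{theorem}\label{dichotomy}
Let $S\subset G$ be finite and Zariski dense, and let $O\subset X$ be open. The set of $p\in\Delta$ for which $\nu_p$ is $C^\infty$ on $O$ is either pluripolar or equal to $\Delta$.
\end{theorem}

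To exclude the second case, fix an irreducible proximal representation $V$ of $G$ in which $Q$ is the stabiliser of the highest weight line, so that $X\subset\P(V)$. We call $a\in G$ {\bf non-distal} if its eigenvalues in $V$ do not all have the same modulus. For $G=\SL_N(\R)$ and any $X$, this just means that the matrix $a$ has an eigenvalue off the unit circle. Consider the following conditions:
\begin{itemize}
\item[(H1)] some $a\in S$ is non-distal;
\item[(H2)] $G=\SL_2(\R)$, and some $a\in S$ is parabolic;
\item[(H3)] some $a\in S$ has finite order, and $a^{-1}b$ is non-distal for some $b\in S$.
\end{itemize}
Let
$$
E=\{p\in\Delta:\ \nu_p \text{ is $C^\infty$ on some open set which meets }\Lambda\}.
$$

\begin{theorem}\label{main}
Let $S\subset G$ be finite and Zariski dense, and assume one of {\rm(H1)--(H3)}. Then the following properties hold.
\begin{itemize}
\item[(i)] The set $E$ is {\bf pluripolar}.
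\item[(ii)] For every compact $K\subset\Delta$ there are $C,c>0$ such that, for every open set $O$ which meets $\Lambda$ and every $k\ge0$,
$$
\Leb\{p\in K:\ \nu_p\text{ is $C^k$ on }O\}\le Ce^{-ck}.
$$
\item[(iii)] In the cases {\rm(H1)} and {\rm(H2)}, every open segment in $\Delta$ which ends at the vertex corresponding to $a$ meets $E$ in a set of zero logarithmic capacity.
\end{itemize}
\end{theorem}

No discreteness, freeness, separation or Diophantine condition is imposed on $S$, and the entropy of the walk may be arbitrarily large compared with its Lyapunov exponents. To our knowledge, no general upper bound on the smoothness of Furstenberg measures was available in this regime. Since the constants in (ii) do not depend on $O$, we also obtain a bound at all locations and scales.

\begin{cor}\label{balls}
In the setting of Theorem \ref{main}, for almost every $p\in\Delta$ there are $B,r_0>0$ with the following property. If $x\in\Lambda$, $0<r<r_0$ and $k\ge B\log(1/r)$, then $\nu_p$ is not $C^k$ on the ball of radius $r$ around $x$.
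\end{cor}

The condition on $S$ is weak. In $\SL_2(\R)$ it holds unless every element of $S$ is conjugate to a rotation. If $N\ge3$ and all eigenvalues of $a\in\SL_N(\R)$ lie on the unit circle, then $\tr a=\tr a^{-1}$. This equation defines a proper subvariety, so (H1) holds for almost every $S\subset\SL_N(\R)$. Finally, one can start from \emph{any} finitely supported measure $\mu$ with Zariski dense support and \emph{any} non-distal $a$. By (iii), the Furstenberg measure of $(1-t)\mu+t\delta_a$ is nowhere smooth on its support, for all $t\in(0,1)$ outside a set of Hausdorff dimension zero.

\medskip
The proof compares different weights. If almost all the weight sits on a non-distal element, then $\nu_p$ has no bounded density, and so some of its Fourier coefficients are large. The Fourier coefficients extend holomorphically to complex weights, with polynomial bounds. By subharmonicity, a polynomial lower bound at one point of $\Delta$ forces polynomial lower bounds at most other points. In this way the cancellations never have to be analysed. Alternatives of the type ``everywhere, or only on a pluripolar set'' are known in the theory of small divisors; see P\'erez-Marco \cite{PM}, who develops an idea of Il'yashenko.

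Section \ref{s:tools} collects the tools. Section \ref{s:families} treats general analytic families of weights, and Section \ref{s:vertex} completes the proofs. In Section \ref{s:example} we show that exceptional weights do occur for compactly supported walks.

Throughout, $d=\dim X$, $\vol$ is a Riemannian volume on $X$, and $\Leb$ is outer Lebesgue measure in the space of parameters.

\section{Markov operators, subharmonic functions, and jump measures}\label{s:tools}

It is convenient to work in a slightly more general setting. Let $V$ be a finite-dimensional Euclidean space, and let $\mu_1,\dots,\mu_m$ be compactly supported probability measures on $\GL(V)$. Let $\Gamma$ be the semigroup generated by their supports. We assume that
\begin{itemize}
\item $\Gamma$ is \emph{strongly irreducible}: it preserves no finite union of proper non-zero subspaces;
\item $\Gamma$ is \emph{proximal}: the closure of $\R\Gamma$ contains an operator of rank one;
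\item $\Gamma$ preserves a compact connected real-analytic submanifold $X\subset\P(V)$ of dimension $d\ge1$.
\end{itemize}
In the setting of the introduction these assumptions hold with $\mu_i=\delta_{g_i}$, because a Zariski dense subsemigroup of $G$ is strongly irreducible and proximal in every irreducible proximal representation; see \cite[Chapter 6]{BQ1}.

Put $\mu_p=\sum_i p_i\mu_i$, and let $\delta(x,y)$ be the sine of the angle between $x,y\in\P(V)$. We need the following results of Furstenberg, Guivarc'h--Raugi and Le Page.

\begin{theorem}[Part A, Chapters III and V of \cite{BL}]\label{classical}
Let $p\in\Delta$.
\begin{itemize}
\item[(a)] There is a unique probability measure $\nu_p$ on $\P(V)$ with $\mu_p*\nu_p=\nu_p$. It gives zero mass to every proper projective subspace.
\item[(b)] There are $\alpha\in(0,1]$ and $n_0\ge1$ such that
$$
\sup_{x\ne y}\int\Big(\frac{\delta(gx,gy)}{\delta(x,y)}\Big)^{\alpha}d\mu_p^{*n_0}(g)<1 .
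$$
\end{itemize}
\end{theorem}

Every non-empty closed $\Gamma$-invariant set carries a stationary probability measure, and the support of $\nu_p$ is such a set. By (a), this support is therefore the smallest non-empty closed $\Gamma$-invariant set. We denote it by $\Lambda$. It is independent of $p$, it lies in $X$, and
\begin{equation}\label{minimal}
\Lambda\subset\overline{\Gamma x}\qquad\text{for every }x\in X.
\end{equation}

\subsection{Complex weights}

By an {\bf analytic family} we mean a real-analytic map $p:D\to\Delta$, where $D\subset\R^n$ is open and connected. We write $\nu_\theta$ for $\nu_{p(\theta)}$. The next proposition follows the method by which Peres \cite{Pe} continued the top Lyapunov exponent to complex weights. We include the proof because we need a bound which is uniform in the test function.

\begin{prop}\label{holo}
For every analytic family there is an open set $U\subset\C^n$ with $U\cap\R^n=D$ which has the following properties. For every $f\in C^1(X)$, the function $\theta\mapsto\int f\,d\nu_\theta$ has a holomorphic extension $z\mapsto\nu_z(f)$ to $U$. For every compact $L\subset U$ there is a constant $C_L$ with
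\begin{equation}\label{C1bound}
|\nu_z(f)|\le C_L\|f\|_{C^1},\qquad z\in L,\ f\in C^1(X).
\end{equation}
\end{prop}

\begin{proof}
Fix $\theta_1\in D$, and take $\alpha$ and $n_0$ from Theorem \ref{classical}(b) for $p(\theta_1)$. Let $[f]_\alpha$ be the $\alpha$-H\"older seminorm on $(X,\delta)$. It is a complete norm on $C^\alpha(X)/\C$. The functions $p_i$ extend holomorphically to a complex ball around $\theta_1$, and their sum is $1$ there. The operators
$$
P_zf(x)=\sum_{i=1}^m p_i(z)\int f(gx)\,d\mu_i(g)
$$
are bounded on $C^\alpha(X)$, depend holomorphically on $z$, and fix the constants. Thus they act on $C^\alpha(X)/\C$, where $P_{\theta_1}^{n_0}$ has norm less than $1$. By continuity there are $C>0$, $\kappa<1$ and a complex ball $B$ centred at $\theta_1$, with $B\cap\R^n\subset D$, on which the $p_i$ are bounded and
$$
[P_z^jf]_\alpha\le C\kappa^j[f]_\alpha,\qquad j\ge0 .
$$
Fix $x_0\in X$. Since $\sum_i p_i(z)=1$ and $\delta\le1$, every $w\in C^\alpha(X)$ satisfies
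$$
|P_zw(x_0)-w(x_0)|\le[w]_\alpha\sum_i|p_i(z)| .
$$
Applying this to $w=P_z^jf$, we see that the limit
$$
\nu_z(f):=\lim_{j\to\infty}P_z^jf(x_0)=f(x_0)+\sum_{j=0}^\infty\big(P_z^{j+1}f-P_z^jf\big)(x_0)
$$
exists uniformly on $B$. It is holomorphic, and is bounded by a constant times $\|f\|_{C^1}$. For real $\theta\in B$, the oscillation of $P_\theta^jf$ tends to zero, and $\int P_\theta^jf\,d\nu_\theta=\int f\,d\nu_\theta$. Hence the limit equals $\int f\,d\nu_\theta$.

If two such balls intersect, their intersection is convex and contains a non-empty open subset of $\R^n$. The two extensions therefore agree on it, and we let $U$ be the union of the balls.
\end{proof}

\subsection{Subharmonic functions}

We use two facts about pluripolar sets. First, a countable union of pluripolar sets is pluripolar. Second, let $(u_j)$ be a sequence of non-positive plurisubharmonic functions on a connected open set, and put $v=\limsup_j u_j$. Then the upper regularisation $v^*$ is plurisubharmonic or identically $-\infty$, and $v=v^*$ outside a pluripolar set. This is the theorem of Bedford and Taylor on negligible sets \cite{BT}; see also \cite{Kl}. In particular,
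\begin{equation}\label{negligible}
v\not\equiv-\infty\quad\Longrightarrow\quad\{v=-\infty\}\text{ is pluripolar}.
\end{equation}

The quantitative statements rest on a version of Cartan's estimate. It is standard, and we prove it in the form that we need.

\begin{lemma}\label{onevar}
Let $u\le0$ be subharmonic on the disk $\{|t|<4\}$, with $u(0)\ge-1$. Then
$$
\int_{-1}^1e^{-u(t)/5}\,dt\le15 .
$$
\end{lemma}

\begin{proof}
On $\{|t|<3\}$ the Poisson--Jensen formula gives
$$
-u(t)=H(t)+\int_{|w|<3}\mathcal G(t,w)\,d\sigma(w),\qquad
\mathcal G(t,w)=\log\Big|\frac{9-t\bar w}{3(t-w)}\Big|,
$$
where $H\ge0$ is harmonic and $\sigma\ge0$ is the Riesz measure. Taking $t=0$, we get
$$
M:=\sigma\{|w|<2\}\le\frac1{\log(3/2)}<\frac52 .
$$
Let $|t|\le1$. Harnack's inequality in the disk of radius $2$ gives $H(t)\le3H(0)$, and $\mathcal G(t,w)\le3\mathcal G(0,w)$ for $|w|\ge2$. For $|w|<2$ we have $0\le\mathcal G(t,w)\le\log(4/|t-w|)$. Hence
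$$
-u(t)\le3+\int_{|w|<2}\log\frac4{|t-w|}\,d\sigma(w).
$$
If $M=0$, we are done. Otherwise, Jensen's inequality and $M/5<1/2$ give
$$
e^{-u(t)/5}\le e^{3/5}\int_{|w|<2}\Big(\frac4{|t-w|}\Big)^{1/2}\,\frac{d\sigma(w)}M .
$$
Since $\int_{-1}^1|t-w|^{-1/2}dt\le4$ for every $w\in\C$, the integral in the lemma is at most $8e^{3/5}<15$.
\end{proof}

\begin{lemma}\label{cartan}
Let $K\subset\R^n$ be compact and connected, $\theta_0\in K$, and $r,A>0$. Let $W$ be the open $5r$-neighbourhood of $K$ in $\C^n$. There are $C,c>0$ such that every plurisubharmonic function $u\le0$ on $W$ with $u(\theta_0)\ge-A$ satisfies
$$
\Leb\{\theta\in K:\ u(\theta)\le-k\}\le Ce^{-ck},\qquad k\ge0 .
$$
\end{lemma}

\begin{proof}
In this proof $B(y,s)$ denotes a ball in $\R^n$. Suppose that $y\in\R^n$ lies within $r/3$ of $K$, and that $u(y)\ge-A'$ with $A'>0$. For each real unit vector $e$, apply Lemma \ref{onevar} to $t\mapsto u(y+rte)/A'$. Integration in polar coordinates gives
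\begin{equation}\label{ballest}
\int_{B(y,r)}e^{-u/(5A')}\,d\theta\le8n\Leb B(y,r).
\end{equation}

Since $K$ is compact and connected, there are points $x_0=\theta_0,x_1,\dots,x_l$ of $K$, not necessarily distinct, such that $|x_{i+1}-x_i|\le r/3$ and the balls $B(x_i,r/3)$ cover $K$. Put $A_i=(5\log(8n3^n))^iA$. We claim that each $B(x_i,r/3)$ contains a point $y_i$ with $u(y_i)\ge-A_i$. Take $y_0=\theta_0$. Given $y_i$, we have $B(x_{i+1},r/3)\subset B(y_i,r)$. By \eqref{ballest}, the mean of $e^{-u/(5A_i)}$ over the smaller ball is at most $8n3^n$, and this provides $y_{i+1}$.

The balls $B(y_i,r)$ cover $K$. By \eqref{ballest} and Chebyshev's inequality, the lemma holds with $c=1/(5A_l)$ and $C=8n(l+1)\Leb B(0,r)$.
\end{proof}

\subsection{Jump measures}

A Markov operator written as a sum of two positive operators can be replaced by a jump operator, in which the consecutive applications of one summand are summed as a geometric series; see, e.g., \cite[Proposition 2.1]{KMTV}. For an element of finite order the series reduces to a finite sum.

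\begin{lemma}\label{jump}
Let $a$ have finite order $s$, and let $\mu=t\delta_a+(1-t)\mu'$, where $0<t<1$ and $\mu'$ is a probability measure. If $\mu*\nu=\nu$, then $\widehat\mu_t*\nu=\nu$, where
\begin{equation}\label{jumpmeasure}
\widehat\mu_t=\sum_{j=0}^{s-1}\frac{t^j}{1+t+\dots+t^{s-1}}\;\delta_{a^j}*\mu' .
\end{equation}
\end{lemma}

\begin{proof}
Iterating $\nu=t\,a_*\nu+(1-t)\,\mu'*\nu$, we get
$$
\nu=t^s\nu+(1-t)\sum_{j=0}^{s-1}t^j\,(a^j)_*(\mu'*\nu).
$$
Subtract $t^s\nu$ and divide by $1-t^s$.
\end{proof}

The right-hand side of \eqref{jumpmeasure} is a probability measure for {\bf all} $t>0$. This will allow us to continue the family $\nu_p$ beyond the simplex.

\section{Smoothness in analytic families}\label{s:families}

We remain in the setting of Section \ref{s:tools}. We say that a measure is \emph{unbounded at} $x\in X$ if there is no neighbourhood of $x$ on which it has a bounded density.

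\begin{theorem}\label{family}
Let $p:D\to\Delta$ be an analytic family, and let $\theta_0\in D$.
\begin{itemize}
\item[(i)] If $\nu_{\theta_0}$ is not $C^\infty$ on the open set $O$, then the set of $\theta\in D$ for which $\nu_\theta$ is $C^\infty$ on $O$ is pluripolar.
\item[(ii)] For every compact $K\subset D$ there are $C,c>0$ with the following property. If $O$ is open and $\nu_{\theta_0}$ is unbounded at some point of $O$, then
$$
\Leb\{\theta\in K:\ \nu_\theta\text{ is $C^k$ on }O\}\le Ce^{-ck},\qquad k\ge0 .
$$
\end{itemize}
\end{theorem}

\begin{proof}
Every compact subset of $D$ lies in a compact connected subset which contains $\theta_0$, and $D$ is a countable union of such sets. It thus suffices to prove both statements for $\theta$ in one compact connected set $K\ni\theta_0$. Let $U$ be as in Proposition \ref{holo}. Choose $r>0$ such that the $5r$-neighbourhood $W$ of $K$ in $\C^n$ has compact closure in $U$. The set $W$ is connected and does not depend on $O$.

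In case (i), choose $x\in O$ such that $\nu_{\theta_0}$ is not $C^\infty$ on any neighbourhood of $x$. In case (ii), choose $x\in O$ at which $\nu_{\theta_0}$ is unbounded. Take a chart around $x$ which is contained in $O$, with coordinates $y\in(-\frac12,\frac12)^d$. Let $\psi$ be a smooth function with compact support in the chart, equal to $1$ near $x$. For $\xi\in\Z^d$ and $z\in U$ put
$$
F_\xi(z)=\nu_z\big(\psi(y)\,e^{-2\pi i\,\xi\cdot y}\big).
$$
For real $\theta$, these are the Fourier coefficients of $\psi\nu_\theta$, viewed as a measure on $\R^d/\Z^d$. Therefore
\begin{equation}\label{decay}
\nu_\theta\text{ is $C^k$ on }O\quad\Longrightarrow\quad \sup_\xi|\xi|^k|F_\xi(\theta)|<\infty .
\end{equation}
By \eqref{C1bound}, there is a constant $C_\psi$ such that
\begin{equation}\label{upper}
|F_\xi(z)|\le C_\psi|\xi|,\qquad z\in W,\ \xi\ne0 .
\end{equation}

We claim that there are $A>0$ and frequencies $\xi_j$ with $|\xi_j|\to\infty$ such that
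\begin{equation}\label{lower}
|F_{\xi_j}(\theta_0)|\ge|\xi_j|^{-A}.
\end{equation}
In case (i) this holds because a measure with rapidly decreasing Fourier coefficients has a smooth density. In case (ii) it holds with $A=d+1$. Indeed, otherwise the Fourier coefficients would be absolutely summable, and $\psi\nu_{\theta_0}$ would have a bounded density.

Discard finitely many terms, so that $|\xi_j|\ge\max(2,C_\psi)$ for all $j$, and put
$$
u_j(z)=\frac{\log|F_{\xi_j}(z)|}{\log|\xi_j|}-2 .
$$
These functions are plurisubharmonic on $W$. By \eqref{upper} and \eqref{lower},
$$
u_j\le0\ \text{ on }W,\qquad u_j(\theta_0)\ge-A-2 .
$$
By \eqref{decay}, for $\theta\in K$,
\begin{equation}\label{limsup}
\nu_\theta\text{ is $C^k$ on }O\quad\Longrightarrow\quad\limsup_{j\to\infty}u_j(\theta)\le-k-2 .
\end{equation}

The function $v=\limsup_j u_j$ is finite at $\theta_0$. By \eqref{limsup}, it equals $-\infty$ at every $\theta\in K$ for which $\nu_\theta$ is $C^\infty$ on $O$. Thus (i) follows from \eqref{negligible}.

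For (ii), apply Lemma \ref{cartan} with the constant $d+3$. The resulting $C$ and $c$ do not depend on $O$ or $\psi$, and the sets $Z_j=\{\theta\in K:u_j(\theta)\le-k\}$ have measure at most $Ce^{-ck}$. By \eqref{limsup}, the set in (ii) is contained in the increasing union $\bigcup_J\bigcap_{j\ge J}Z_j$, whose measure satisfies the same bound.
\end{proof}

Theorem \ref{dichotomy} is part (i) for $D=\Delta$ and the identity map.

\section{Weights near a vertex}\label{s:vertex}

We now look for the parameter $\theta_0$. In this section $\mu_i=\delta_{g_i}$, where the $g_i$ need not be distinct. For a word $\gamma=g_{i_1}\cdots g_{i_j}$, put $p_\gamma=p_{i_1}\cdots p_{i_j}$. Iterating \eqref{stationary} and keeping one term, we obtain
\begin{equation}\label{oneterm}
\nu_p(Y)\ge p_\gamma\,\nu_p(\gamma^{-1}Y)\qquad\text{for all Borel sets }Y\subset X.
\end{equation}

\begin{lemma}\label{local}
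If $\nu_p$ has no bounded density on $X$, then it is unbounded at every point of $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $\nu_p\le M\vol$ on an open set $O$ which meets $\Lambda$. By \eqref{minimal} and compactness, finitely many sets $\gamma^{-1}O$, $\gamma\in\Gamma$, cover $X$. For $Y\subset\gamma^{-1}O$, inequality \eqref{oneterm} gives
$$
\nu_p(Y)\le p_\gamma^{-1}\nu_p(\gamma Y)\le Mp_\gamma^{-1}\vol(\gamma Y)\le C_\gamma\vol(Y).
$$
Hence $\nu_p$ has a bounded density on $X$.
\end{proof}

The next two lemmas use the mass carried by long repetitions of one word. This device goes back to Halperin's argument for the Anderson--Bernoulli model; see \cite{ST}.

\begin{lemma}\label{nondistal}
Suppose that the eigenvalues of $a=g_1$ do not all have the same modulus. There is $t_0<1$ such that $\nu_p$ has no bounded density whenever $p\in\Delta$ and $p_1>t_0$.
\end{lemma}

\begin{proof}
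Write $V=V^+\oplus V^-$, where $V^+$ is the spectral subspace of $a$ for the eigenvalues of maximal modulus, and $V^-$ is the spectral subspace for the others. Both are proper subspaces. Choose a non-zero linear form $\varphi$ which vanishes on $V^+$, and put
$$
f(\R v)=\frac{\varphi(v)^2}{\|v\|^2}.
$$
Because of the gap between the moduli, there is $\rho\in(0,1)$ such that $\rho^{-j}f(a^jx)\to0$ for every $x\notin\P(V^-)$. Let $Y_j=\{x\in X:f(x)\le\rho^j\}$. Since $\nu_p(\P(V^-))=0$, we have $\nu_p(a^{-j}Y_j)\to1$. By \eqref{oneterm},
$$
\nu_p(Y_j)\ge\tfrac12\,p_1^j\qquad\text{for all large }j.
$$

By irreducibility, $X$ spans $V$. So the real-analytic function $f$ is not identically zero on the connected manifold $X$, and it vanishes to finite order at every point. By the Weierstrass preparation theorem, in suitable local coordinates $|f|$ is comparable to the modulus of a monic polynomial in one of the variables. By Fubini's theorem and compactness, there are $C,\eta>0$ such that $\vol\{f\le\varepsilon\}\le C\varepsilon^\eta$ for $0<\varepsilon\le1$. Thus $\vol(Y_j)\le C\rho^{\eta j}$. If $p_1>t_0:=\rho^\eta$, then $\nu_p(Y_j)$ is not bounded by a constant multiple of $\vol(Y_j)$.
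\end{proof}

\begin{lemma}\label{parabolic}
Let $G=\SL_2(\R)$, $X=\P(\R^2)$, and suppose that $a=g_1$ is parabolic. Let $q$ be a probability vector with $q_i>0$ for $i\ge2$, and put
\begin{equation}\label{segment}
p(\varepsilon)=(1-\varepsilon)(1,0,\dots,0)+\varepsilon q,\qquad0<\varepsilon<1 .
\end{equation}
Then $\nu_{p(1/l)}$ has no bounded density for all sufficiently large integers $l$.
\end{lemma}

\begin{proof}
Write $a=\pm(I+v\otimes\varphi)$, where $v\ne0$, $\varphi\ne0$ and $\varphi(v)=0$. By irreducibility, some $b=g_i$ with $i\ge2$ moves the line $\R v$, that is, $\varphi(bv)\ne0$. The word $w=a^lb$ satisfies
$$
|\tr w|=|\tr b+l\,\varphi(bv)| .
$$
For large $l$ it is therefore hyperbolic, with spectral radius $\lambda\ge c_0l$, where $c_0>0$ does not depend on $l$. For $p=p(1/l)$ its weight satisfies
$$
p_w\ge\Big(1-\frac1l\Big)^l\,\frac{q_i}l\ge\frac{q_i}{4l}.
$$
Hence, if $l$ is large, we can choose $\rho$ with $\lambda^{-2}<\rho<p_w$.

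The derivative of $w$ at its attracting fixed point is $\lambda^{-2}$. Let $Y_j$ be the arc of length $\rho^j$ centred at that point. Every $x$ other than the repelling fixed point satisfies $w^jx\in Y_j$ for large $j$. Since $\nu_p$ has no atoms, \eqref{oneterm} gives $\nu_p(Y_j)\ge\frac12p_w^j$ for large $j$. Thus $\rho^{-j}\nu_p(Y_j)\to\infty$.
\end{proof}

\subsection{The exceptional set of weights}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with a general observation. Suppose that an analytic family contains a parameter $\theta_0$ for which $\nu_{\theta_0}$ has no bounded density. By Lemma \ref{local}, both parts of Theorem \ref{family} apply, with this same $\theta_0$, to every open set which meets $\Lambda$. Let $O$ run through those members of a countable base of $X$ which meet $\Lambda$. We find that the parameters for which $\nu_\theta$ is $C^\infty$ on some open set meeting $\Lambda$ form a pluripolar set. The exponential estimate holds with constants independent of $O$.

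Assume (H1) or (H2), and number the elements so that $a=g_1$. By Lemma \ref{nondistal} or Lemma \ref{parabolic}, every segment \eqref{segment} contains a weight whose Furstenberg measure has no bounded density. The observation applied to $D=\Delta$ gives (i) and (ii). Applied to the family \eqref{segment} on $D=(0,1)$, it gives (iii).

Now assume (H3). Let $s$ be the order of $a$, and let $\Delta'$ be the open simplex of weights on $S\setminus\{a\}$, which is a single point if $m=2$. For $q\in\Delta'$ put $\mu'=\sum_{g\ne a}q_g\delta_g$. Formula \eqref{jumpmeasure} defines an analytic family of weights, with parameter
$$
(t,q)\in D=(0,\infty)\times\Delta',
$$
on the list of elements $a^jg$, where $0\le j<s$ and $g\in S\setminus\{a\}$. The semigroup generated by this list contains $\Gamma b$, and so it is Zariski dense. By Lemma \ref{jump} and uniqueness, for $t<1$ the stationary measure of this family is $\nu_p$, where
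\begin{equation}\label{change}
p_a=t,\qquad p_g=(1-t)q_g\quad(g\ne a).
\end{equation}
In particular, the new family has the same set $\Lambda$.

As $t\to\infty$ and $q_b\to1$, the weight of the non-distal element $a^{s-1}b=a^{-1}b$ tends to $1$. By Lemma \ref{nondistal}, the observation applies to the new family. Finally, \eqref{change} maps $(0,1)\times\Delta'$ onto $\Delta$ and extends to a biholomorphic map between complex neighbourhoods. It preserves pluripolar sets, and distorts Lebesgue measure by a bounded factor on compact sets. This proves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{balls}]
Fix a compact set $K\subset\Delta$, and let $C,c$ be as in Theorem \ref{main}(ii). For each $j\ge1$, cover $\Lambda$ by at most $C'2^{jd}$ balls of radius $2^{-j-1}$ with centres in $\Lambda$. Choose an integer $B_1$ with $cB_1>d\log2$. The set of $p\in K$ for which $\nu_p$ is $C^{B_1j}$ on at least one of these balls has measure at most $CC'2^{jd}e^{-cB_1j}$. These bounds are summable. By the Borel--Cantelli lemma, almost every $p\in K$ belongs to only finitely many of these sets.

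If $x\in\Lambda$ and $2^{-j}\le r<2^{-j+1}$, then the ball of radius $r$ around $x$ contains a ball of the $j$-th cover. For small $r$ we have $j\le2\log(1/r)$, so we may take $B=2B_1$. It remains to exhaust $\Delta$ by compact sets.
\end{proof}

\section{An exceptional weight}\label{s:example}

Theorem \ref{family} holds for mixtures of arbitrary compactly supported measures. In that generality its exceptional set can be non-empty, even when one of the measures is an atom at a hyperbolic element.

Identify $\mathrm{PSL}_2(\R)$ with the group of automorphisms of the unit disk, and $X$ with the unit circle. Let $\lambda$ be normalised arc length on $X$. For $|w|<1$ put
$$
g_w(z)=\frac{z+w}{1+\bar wz}.
$$
The density of $(g_w)_*\lambda$ is the Poisson kernel $\mathcal P(w,\cdot)$, which is harmonic in $w$.

Fix $0<r<R<1$. Let $\sigma$ and $\omega$ be the harmonic measures of the disk $\{|w|<R\}$ seen from $0$ and from $r$, respectively. Since $\omega\le\frac{R+r}{R-r}\,\sigma$, the measure
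$$
\tau=\frac{\sigma-t_*\omega}{1-t_*},\qquad\text{where }\ t_*=\frac{R-r}{2(R+r)},
$$
is a probability measure with support $\{|w|=R\}$. Let $\mu_1=\delta_{g_r}$, and let $\mu_2$ be the image of $\tau$ under $w\mapsto g_w$. The supports contain hyperbolic elements with disjoint sets of fixed points, so the assumptions of Section \ref{s:tools} hold.

\begin{prop}\label{example}
The set of $t\in(0,1)$ for which the stationary measure of $t\mu_1+(1-t)\mu_2$ is $C^\infty$ on $X$ has zero capacity, and it contains $t_*$.
\end{prop}

\begin{proof}
The proof of Lemma \ref{nondistal} uses only that $\mu_1$ is an atom at a non-distal element. So the stationary measure has no bounded density for $t$ close to $1$, and Theorem \ref{family}(i) gives the first claim. By harmonicity, the density of $\big(t_*\mu_1+(1-t_*)\mu_2\big)*\lambda$ is
$$
t_*\mathcal P(r,\cdot)+\int\mathcal P(w,\cdot)\,d(\sigma-t_*\omega)(w)=\mathcal P(0,\cdot)=1 .
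$$
Thus $\lambda$ itself is stationary for $t=t_*$.
\end{proof}

\section{Conclusions}

Finitely supported random walks can have Furstenberg measures of any finite smoothness. We have shown that, on every support satisfying one of (H1)--(H3), infinite smoothness can occur only for a pluripolar set of weights, and high finite smoothness only for a set of weights of locally exponentially small measure.

Two questions remain. For supports satisfying none of (H1)--(H3), we have only the alternative of Theorem \ref{dichotomy}. We also do not know whether the set $E$ is always empty. By Proposition \ref{example}, a proof that it is empty would have to use the finiteness of the support, and not just its compactness and the presence of a non-distal atom.

\end{document}
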